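\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Instability of syzygy bundles on toric varieties]{A sharp bound for the instability of syzygy bundles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL$ be an ample line bundle on a $\bQ$-factorial toric variety $X$ of dimension $n\geq2$ and Picard number at least $n(n-1)$. We prove that, up to explicit exceptions for $n=2$, some ample divisor on a small modification of $X$ destabilises the syzygy bundles of all large powers of $\cL$. The bound is sharp for every $n$, and for $n\geq 3$ no bound allows one to dispense with the modification. On a smooth toric surface of Picard number at least $3$, three fixed polarisations suffice to destabilise the syzygy bundle of every ample line bundle, and two do not.
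\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of any characteristic. To an ample, globally generated line bundle $\cL$ on a projective variety $X$ of dimension $n$ one attaches its \emph{syzygy bundle}, the kernel in the sequence
\[
0\to M_\cL\to H^0(X,\cL)\otimes\cO_X\to\cL\to0 .
\]
On a curve of genus $g\geq1$ it is stable once $\deg\cL\geq 2g+1$ \cite{EL}. On a smooth variety of dimension at least two, $M_{\cL^{\otimes d}}$ is slope stable with respect to $\cL$ for $d\gg0$. This is due to Ein, Lazarsfeld and Mustopa for surfaces \cite{ELM} and to Rekuski in general \cite{Rekuski}. See \cite{Sarkar} for recent results in Picard number one.

Other polarisations behave differently. In answer to \cite[Problem 2.5]{ELM}, Devey, Hering, Jochemko and S\"u\ss{} proved the following \cite[Theorem 2]{DHJS}. If $D$ is ample on a smooth toric surface other than $\bP^2$ and $\bP^1\times\bP^1$, then for some ample $A$, depending on $D$, the bundle $M_{\cO(dD)}$ fails to be $A$-stable for all $d\gg0$. We extend this theorem to every dimension, and on surfaces we make it uniform in $D$ and $d$.

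Toric varieties are normal and projective, ample divisors are Cartier, and \emph{unstable} means not semistable. A \emph{curve polarisation} on a $\bQ$-factorial toric variety is a class $\alpha$ in the interior of the cone of movable curves. As in \cite{GKP}, it defines the slope $\mu_\alpha(\cF)=c_1(\cF)\cdot\alpha/\rk\cF$. The usual slope with respect to an ample divisor $A$ is the case $\alpha=A^{n-1}$.

\begin{theorem}\label{thm:main}
Let $X$ be a $\bQ$-factorial toric variety of dimension $n\geq2$ with Picard number
\[
\rho(X)\geq n(n-1),
\]
and let $D$ be an ample divisor. If $n=2$, assume that the polygon of $D$ is not a quadrilateral whose area is bisected by a diagonal. Then there is a curve polarisation $\alpha$ such that $M_{\cO(dD)}$ is $\alpha$-unstable for all $d\gg0$. One can take $\alpha=A^{n-1}$, with $A$ ample on a $\bQ$-factorial toric variety $X'$ having the same rays as $X$.
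\end{theorem}

For $n=2$ we have $X'=X$, and the only smooth surface with an excluded polygon is $\bP^1\times\bP^1$. So the smooth two-dimensional case recovers \cite[Theorem 2]{DHJS}. Varieties that are not $\bQ$-factorial are treated in Remark~\ref{rem:nonsimple}.

Neither the bound nor the passage to $X'$ can be improved upon. We call $D$ \emph{asymptotically stable} for a polarisation if $M_{\cO(dD)}$ is stable for it when $d\gg0$.

\begin{theorem}\label{thm:sharp}
There is an integer $n_0$ such that the following hold.
\begin{enumerate}
\item[(a)] For every $n\geq2$ there is a $\bQ$-factorial toric $n$-fold of Picard number $n(n-1)-1$ with an ample divisor that is asymptotically stable for every curve polarisation. The divisors excluded in Theorem~\ref{thm:main} also have this property.
\item[(b)] For $n\geq n_0$ there is a smooth toric $n$-fold of Picard number $\lfloor n/40\rfloor^2+1$ with such a divisor.
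\item[(c)] For all $n\geq3$ and $\rho\geq2$ there is a $\bQ$-factorial toric $n$-fold $X$ of Picard number $\rho$ with an ample divisor that is asymptotically stable for every ample divisor $A$ on $X$.
\item[(d)] For $n\geq n_0$ and all $\rho\geq 2$, the variety in \textup{(c)} can be chosen smooth.
\end{enumerate}
\end{theorem}

Thus the best bound for smooth varieties still has order $n^2$. We do not determine its exact value, nor whether (d) holds in all dimensions $n\geq3$.

On smooth surfaces no large power is needed, and the polarisations can be fixed before the line bundle is given.

\begin{theorem}\label{thm:three}
Let $X$ be a smooth toric surface with $\rho(X)\geq3$. There are ample divisors $A_1,A_2,A_3$ with the following property: for every ample divisor $D$ there is an index $j$ such that $M_{\cO(dD)}$ is $A_j$-unstable for all $d\geq1$. No two ample divisors have this property.
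\end{theorem}

The remaining surfaces of \cite[Theorem 2]{DHJS} are Hirzebruch surfaces. They are covered for all $d\geq1$ by the next result, which holds in any dimension.

\begin{proposition}\label{prop:fibration}
Let $X$ be a smooth toric variety of dimension $n\geq2$ that has a toric fibration with one-dimensional general fibre, but does not have $\bP^1$ as a direct factor. For every ample $D$ there is an ample divisor $A$ on $X$ such that $M_{\cO(dD)}$ is $A$-unstable for all $d\geq1$.
\end{proposition}

Our destabilising subsheaves are mainly those of \cite{DHJS}, formed from the sections that vanish on an invariant divisor. The new ingredient in Theorem~\ref{thm:main} is an extremal result on polytopes, Proposition~\ref{prop:polytope}. To prove stability we use the toric form of Brenner's criterion for monomial syzygy bundles \cite[Theorem 6.3]{Brenner}, with the proof of Coand\u{a} \cite[\S2]{Coanda}. A statement of this kind is announced in \cite{DHJS}, as is an asymptotic semistability result on Hirzebruch surfaces that overlaps with Lemma~\ref{lem:surface}.

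\section*{Proofs of the results}

We refer to \cite{CLS} for toric geometry and to \cite{Schneider} for convex geometry. Let $X$ be a $\bQ$-factorial toric variety of dimension $n\geq 2$, with invariant prime divisors $D_1,\dots,D_m$ and primitive ray generators $u_1,\dots,u_m$. Then $\rho(X)=m-n$. An ample divisor $D=\sum h_iD_i$ gives the simple lattice polytope
\[
P=\{x\in\bR^n:\ell_i(x)\geq0\text{ for all }i\},\qquad \ell_i(x)=\langle u_i,x\rangle+h_i .
\]
Put $V=\vol P$ and $w_i=\max_P\ell_i$. Let $f_i$ be the volume of the facet $\Gamma_i=P\cap\{\ell_i=0\}$, normalised so that $u_i^\perp\cap\bZ^n$ has covolume one. Dividing $P$ into pyramids shows that $\sum f_i\ell_i$ is the constant $nV$.

A curve class $\alpha$ is given by numbers $a_i=D_i\cdot\alpha$ with $\sum a_iu_i=0$. It is a curve polarisation if all $a_i$ are positive. For $\alpha=A^{n-1}$, the $a_i$ are $(n-1)!$ times the facet volumes of the polytope of $A$. The function $\sum a_i\ell_i$ is the constant $D\cdot\alpha$, so a curve polarisation satisfies
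\begin{equation}\label{eq:width}
a_iw_i\leq D\cdot\alpha .
\end{equation}

For a nonempty $J\subset P\cap\bZ^n$, let $M_J\subset M_{\cO(D)}$ be the kernel of the map $\cO_X^J\to\cO(D)$ given by the characters $\chi^x$, $x\in J$. In codimension one the image of this map is $\cO(D-\sum(\min_J\ell_i)D_i)$. Hence, for $|J|\geq2$,
\begin{equation}\label{eq:slope}
\mu_\alpha(M_J)=-\frac{\deg J}{|J|-1},\qquad
\deg J:=D\cdot\alpha-\sum_i a_i\min_J\ell_i=-\sum_i a_i\min_{x\in J}\langle u_i,x\rangle .
\end{equation}

Let $L(d)$ and $L_i(d)$ count the lattice points of $dP$ and $d\Gamma_i$. We apply \eqref{eq:slope} to $dD$ and the set $J$ of lattice points of $dP\setminus d\Gamma_i$, for which $\deg J\leq dD\cdot\alpha-a_i$. It follows that $M_{\cO(dD)}$ is $\alpha$-unstable if
\begin{equation}\label{eq:test}
\frac{a_i}{D\cdot\alpha}>R_i(d):=\frac{d\,L_i(d)}{L(d)-1}.
\end{equation}
(By \eqref{eq:width}, this inequality forces $|J|\geq2$.) Note that $R_i(d)\to f_i/V$ as $d\to\infty$. For surfaces this is the computation made in \cite{DHJS}.

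\begin{proposition}\label{prop:polytope}
Suppose that $w_if_i\geq V$ for all $i$. Then either $m\leq n^2-1$, or $P$ is a quadrilateral whose area is bisected by a diagonal.
\end{proposition}

\begin{proof}
The affine functions $p_i=f_i\ell_i/(nV)$ satisfy $\sum p_i=1$ and $\max_Pp_i\geq1/n$. For a partition $\{1,\dots,m\}=I_0\sqcup\dots\sqcup I_n$, with empty parts allowed, put $Y_j=\sum_{i\in I_j}p_i$. Call the partition \emph{optimal} if it maximises $|\det(Y_0,\dots,Y_n)|$, computed in a fixed basis of the space of affine functions. The maximum is positive, as one sees by taking for $I_1,\dots,I_n$ singletons with independent normals.

For an optimal partition, the $Y_j$ are therefore the barycentric coordinates of a simplex $T\supset P$, with vertices $e_0,\dots,e_n$. We have $p_i=\sum_lp_i(e_l)Y_l$. So moving a subset $B\subset I_j$ to $I_l$ multiplies the determinant by
\begin{equation}\label{eq:move}
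1+\sum_{i\in B}\bigl(p_i(e_l)-p_i(e_j)\bigr).
\end{equation}
Taking $B=\{i\}$ shows that $\max_Tp_i=p_i(e_j)$ for $i\in I_j$. Consequently
\begin{equation}\label{eq:part}
1=Y_j(e_j)=\sum_{i\in I_j}\max_Tp_i\geq\sum_{i\in I_j}\max_Pp_i\geq\frac{|I_j|}{n}.
\end{equation}
Thus every part of every optimal partition has at most $n$ elements.

Assume $m\geq n^2$. Since $n^2>(n+1)(n-1)$, some part has exactly $n$ elements, say $I_0$. By \eqref{eq:part}, for each $i\in I_0$ there is a point $v_i\in P$ with $p_i(v_i)=\max_Tp_i$.

Suppose first that $e_0\in P$. As $Y_l(e_0)=0$ for $l\geq1$, the point $e_0$ lies on all $m-n$ facets outside $I_0$. Since $P$ is simple, $n^2\leq m\leq2n$. Hence $n=2$ and $m=4$.

Now suppose that $e_0\notin P$. For $l\geq1$ let $B_l=\{i\in I_0:p_i(e_l)=p_i(e_0)\}$. These sets cover $I_0$, because $v_i\neq e_0$. By \eqref{eq:move}, moving $B_l$ to $I_l$ gives another optimal partition, so $|B_l|\leq n-|I_l|$. Therefore
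\[
n\leq\sum_{l\geq1}|B_l|\leq n^2-(m-n)\leq n .
\]
It follows that $m=n^2$ and that the $B_l$ are disjoint. Choose $l$ and $i\in B_l$. Then $|I_l|\leq n-1$, and $v_i$ lies on the edge $[e_0,e_l]$ of $T$. So $v_i$ lies on all facets outside $I_0\cup I_l$, of which there are at least $(n-1)^2$. Simplicity gives $(n-1)^2\leq n$, and again $n=2$ and $m=4$.

Finally, let $P$ be a quadrilateral. From each pair of opposite sides choose one whose two angles sum to at least $\pi$. The chosen sides meet at a vertex. The opposite vertex is a farthest point of $P$ from the lines of both. So the diagonal joining these two vertices cuts $P$ into two triangles, each with area of the form $w_if_i/2\geq V/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $m\geq n^2$, so Proposition~\ref{prop:polytope} gives an $i$ with $w_if_i<V$. Let $v$ be a vertex with $\ell_i(v)=w_i$. Then $-u_i$ lies in the normal cone at $v$. This gives a relation $u_i+\sum c_ju_j=0$ with $c_j\geq0$, the sum running over the facets through $v$. The corresponding curve class has $a_i=1$, and evaluating at $v$ shows that its degree on $D$ is $w_i$. Adding a small positive multiple of $D^{n-1}$, we obtain a curve polarisation $\alpha$ with
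\begin{equation}\label{eq:open}
\frac{a_i}{D\cdot\alpha}>\frac{f_i}{V}.
\end{equation}
So \eqref{eq:test} holds for $d\gg0$.

For the last claim we use Minkowski's existence theorem; compare \cite[\S4]{LX}. Since the $u_j$ span $\bR^n$ and $\sum a_ju_j=0$ with all $a_j>0$, it provides a polytope with inner normals $u_j$ and facet volumes $a_j$. A small generic rational choice of nearby support numbers makes this polytope simple and preserves \eqref{eq:open}. A multiple of it defines $X'$ and $A$. As $X$ and $X'$ are isomorphic in codimension one, slopes of reflexive sheaves can be computed on either.
\end{proof}

\begin{remark}\label{rem:nonsimple}
For $n\geq3$, a destabilising pair $(X',A)$ also exists without $\bQ$-factoriality, provided the class group of $X$ has rank at least $n^2-2$. Indeed, suppose that $m\geq n^2+n-2$ and that $w_if_i\geq V$ for all $i$. Then $n-1$ of the parts $I_j$ have $n$ elements. Their vertices $e_j$ lie in $P$, since the alternative forced $m=n^2$ without using simplicity. The two other parts comprise at least $2n-2\geq 4$ facets, all containing these $n-1$ affinely independent points. This is impossible. The rest of the proof is unchanged.
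\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:fibration}]
The fibration $\pi$ gives two opposite rays, say $u_2=-u_1$ with $f_1\leq f_2$. Put $w=w_1$. The class $\alpha_0$ of a general fibre has $a_1=a_2=1$, all other $a_i$ zero, and $D\cdot\alpha_0=w$.

By the Brunn--Minkowski inequality, each slice of $P$ parallel to $\Gamma_1$ has volume at least $f_1$. So $V\geq wf_1$, and by the equality case, $V=wf_1$ only if $P$ is a prism over $\Gamma_1$. A smooth prism is a product of lattice polytopes, which is excluded. Hence we can choose $c$ with $f_1/V<c<1/w$, and then $d_0$ such that $R_1(d)<c$ for $d\geq d_0$.

For $d<d_0$, let $J_d$ consist of two vertices of $d\Gamma_1$. By \eqref{eq:slope}, $\mu_{\alpha_0}(M_{J_d})=0>\mu_{\alpha_0}(M_{\cO(dD)})$. These finitely many slope inequalities, and the inequality $a_1/(D\cdot\alpha)>c$, persist for $\alpha$ near $\alpha_0$. So we may take for $A$ a multiple of $\pi^*B+\varepsilon D$, with $B$ ample and $\varepsilon>0$ small and rational.
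\end{proof}

We now turn to stability, starting with the criterion of Brenner and Coand\u{a}.

\begin{lemma}\label{lem:monomial}
Let $\alpha$ be a curve polarisation and $S=P\cap\bZ^n$. For every subsheaf $\cF\subset M_{\cO(D)}$ with $0<\rk\cF<|S|-1$, there is $J\subsetneq S$ with $|J|\geq2$ and $\mu_\alpha(\cF)\leq\mu_\alpha(M_J)$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is saturated. Then $\cO_X^S/\cF$ is torsion free of rank $q\geq2$. Write its reflexive determinant as $\cO(G)$ with $G=\sum g_iD_i$, so that $c_1(\cF)=-G$. Each $q$-subset $B\subset S$ gives a section $s_B$ of $\cO(G)$. This is a Laurent polynomial whose exponents $y$ satisfy $\langle u_i,y\rangle\geq-g_i$.

The $s_B$ are the Pl\"ucker coordinates of the annihilator of $\cF$ in $k(X)^S$, which contains $(\chi^x)_{x\in S}$. Put $x_B=\sum_{x\in B}x$. Then the $s_B\chi^{-x_B}$ are the Pl\"ucker coordinates of a subspace containing $(1,\dots,1)$. Let $z$ be the lexicographically largest exponent occurring in any of them, and let $c_B\in k$ be the coefficient of $\chi^z$ in $s_B\chi^{-x_B}$. Comparing coefficients of $\chi^{2z}$ and of $\chi^z$, we see that $c=(c_B)$ satisfies the Pl\"ucker relations and $(1,\dots,1)\wedge c=0$. So the $c_B$ are the maximal minors of a $q\times|S|$ matrix of rank $q$ with no zero column.

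Choose $q$ independent columns, and let $E_j$ be the span of the first $j$ of them. Let $J_j\subset S$ index the columns in $E_j\setminus E_{j-1}$. Then $J_1,\dots,J_q$ partition $S$ into nonempty sets. If $B$ has one element in each $J_j$, then $c_B\neq0$, so $z+x_B$ is an exponent of $s_B$. Choosing these elements to minimise $u_i$ gives
\[
g_i\geq-\langle u_i,z\rangle-\sum_j\min_{x\in J_j}\langle u_i,x\rangle .
\]
Multiplying by $a_i$ and summing, we get $G\cdot\alpha\geq\sum_j\deg J_j$. Since $\rk\cF=\sum_j(|J_j|-1)$ and singletons have degree zero, one of the $J_j$ is as required.
\end{proof}

For a curve polarisation $\alpha$ and $t\in\bR^m_{\geq0}$, put
\[
P(t)=\{\ell_i\geq t_i\text{ for all }i\},\qquad v=v(t)=\frac{\vol P(t)}{V},\qquad \tau=\tau(t)=\frac{\sum a_it_i}{D\cdot\alpha}.
\]

\begin{proposition}\label{prop:stable}
The divisor $D$ is asymptotically stable for $\alpha$ if
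\begin{enumerate}
\item[(i)] there is $\theta<1$ with $a_i/(D\cdot\alpha)\leq\theta f_i/V$ for all $i$, and
\item[(ii)] $v(t)<1-\tau(t)$ whenever $0<\tau(t)<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J\subsetneq dP\cap\bZ^n$ with $|J|\geq2$, and put $t_i=\min_{x\in J}\ell_i(x/d)$. Then $dt_i\in\bZ$, $J\subset dP(t)$ and $\deg J=d(1-\tau)D\cdot\alpha$. By Lemma~\ref{lem:monomial} it suffices to prove
\begin{equation}\label{eq:goal}
|J|-1<(1-\tau)(L(d)-1)
\end{equation}
for large $d$, uniformly in $J$. This is clear if $\tau=0$. All constants below are independent of $d$ and $J$.

By \eqref{eq:slope}, the width of $J$ in direction $u_i$ is at most $\deg J/a_i$. So $1\leq\operatorname{diam}J\leq cd(1-\tau)$, and hence $\tau<1$ and $|J|\leq c'd^n(1-\tau)^n$. As $n\geq2$, this gives \eqref{eq:goal} for $\tau\geq1-\gamma$, if $\gamma>0$ is small and $d$ is large.

Next let $0<\tau\leq\gamma$, so that $t_i\leq c''\gamma$. Fix $\theta'\in(\theta,1)$, compact convex sets $K_i$ of volume greater than $\theta'f_i$ in the relative interiors of the $\Gamma_i$, and lattice vectors $z_i$ with $\langle u_i,z_i\rangle=1$. For small $\gamma$, the prisms $K_i+[0,c''\gamma]z_i$ are disjoint subsets of $P$. The lattice points of $dK_i+jz_i$ with $0\leq j<dt_i$ do not belong to $J$. So for large $d$,
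\[
L(d)-|J|\geq\theta'd^n\sum f_it_i\geq\frac{\theta'}{\theta}\tau Vd^n>\tau(L(d)-1),
\]
which is \eqref{eq:goal}.

Finally, the set of $t$ with $\gamma\leq\tau\leq1-\gamma$ is compact. By (ii), $1-\tau-v$ has a positive lower bound on it. Since $|J|\leq vVd^n+O(d^{n-1})$ uniformly, \eqref{eq:goal} follows.
\end{proof}

Conditions (i) and (ii) are invariant under dilation of $P$, so we may check them on rational polytopes. Two observations help with (ii). By Brunn--Minkowski, $\log v$ is concave, and its partial derivatives at $0$ are $-f_i/V$. Hence
\begin{equation}\label{eq:exp}
\text{(i) implies }v\leq e^{-\tau/\theta}.
\end{equation}
Also, if $x+rP\subset P(t)$ with $r\geq0$, then $t_i\leq\langle u_i,x\rangle+(1-r)h_i$. Summing with weights $a_i$ shows that
\begin{equation}\label{eq:inradius}
x+rP\subset P(t)\text{ implies }r\leq1-\tau .
\end{equation}

\begin{lemma}\label{lem:surface}
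Let $n=2$, and let $D$ and $A$ be ample. Condition \textup{(i)} holds for $A$ if and only if the class $A'=2\frac{D\cdot A}{D^2}D-A$ is ample. In that case $D$ is asymptotically stable for $A$.
\end{lemma}

\begin{proof}
The first claim follows from $D\cdot D_i=f_i$ and $D^2=2V$. To check (ii), we may assume $v>0$ and scale $A$ so that $D\cdot A=D^2$. Let $D'$ be the nef $\bR$-divisor with polygon $P(t)$. Then $D-D'\geq\sum t_iD_i$, so
\[
s:=\frac{D'\cdot A}{D^2}\leq1-\tau,\qquad s':=\frac{D'\cdot A'}{D^2}<1 .
\]
As $(D'-sD)\cdot A=0$, the Hodge index theorem gives $(D'-sD)^2\leq0$. Since $2D=A+A'$, this reads $v\leq ss'$. Hence $v<1-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We begin with the last claim. Given two ample classes, scale them so that $A_1^2=A_2^2$. For the real class $D=A_1+A_2$ we have $A_1'=A_2$ and $A_2'=A_1$. By Lemma~\ref{lem:surface}, a multiple of a nearby rational class is asymptotically stable for both.

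For the first claim, recall that $X$ is a toric blow-up of a Hirzebruch surface. So we may assume that $\pm(0,1)$ are rays. Let $F$ be the fibre class of the corresponding ruling. As $m\geq5$, some invariant fibre is a chain $\sum_{j=1}^s\nu_jC_j$ with $s\geq2$. Smoothness gives $\nu_1=\nu_s=1$. Deleting the rays of $C_2,\dots,C_s$ and pulling back an ample divisor, we get a nef divisor $B$ with $B\cdot C_1=B\cdot F>0$. Perturbing $B$, and doing the same for $C_s$, we find ample divisors $A_1,A_2$ with
\[
C_1\cdot A_1>\tfrac34F\cdot A_1,\qquad C_s\cdot A_2>\tfrac34F\cdot A_2 .
\]

Let $D$ be ample and put $e_j=D\cdot C_j$. The polygon $P$ has two horizontal edges and height $w=D\cdot F=\sum\nu_je_j\geq2$. Let $f$ be the length of the shorter horizontal edge and $b$ the lattice perimeter. Put
\[
g=V-wf,\qquad e=\min(e_1,e_s)\leq w/2 .
\]
By Pick's formula, $R_i(d)=(df_i+1)/(dV+b/2)$.

There is a constant $c\geq1$, independent of $D$, such that for $j=1,2$
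\begin{equation}\label{eq:constants}
\begin{gathered}
w\leq cb,\qquad D\cdot A_j\leq cb,\\
D\cdot A_j\leq fF\cdot A_j+cw,\qquad b\leq2f+cw,\qquad ew\leq cg .
\end{gathered}
\end{equation}
Indeed, $F$, $A_j$ and $-K_X$ are fixed combinations of invariant curves. The first line follows because $D$ has degree at most $b$ on each such curve. The non-horizontal edges have length at most $w$, so the horizontal lengths differ by $O(w)$. Thus $D-fF$ has degree $O(w)$ on each invariant curve, which gives the next two estimates. For the last one, note that the horizontal edges span a trapezoid of area at least $wf$. The region between this trapezoid and the edges of $C_1,\dots,C_s$ has area at least $\frac12\sum_{i<j}e_ie_j\geq e(w-e)/(2\max\nu_j)$.

We also claim that
\begin{equation}\label{eq:excess}
g\geq w-1 .
\end{equation}
The length of the horizontal slice of $P$ is a concave function on $[0,w]$. It is at least $f$, and it is not identically $f$ because $g>0$. So it exceeds $f$ at heights $1$ and $w-1$. By smoothness it is an integer there. Hence it is at least $f+1$ on $[1,w-1]$, and integration gives \eqref{eq:excess}.

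Put $\eta=1/(32c)$ and $\delta=\eta^2/(2c^2)$. Choose a rational $\varepsilon$ with $0<\varepsilon<\delta/(8c^2)$, and let $A_3$ be an integral multiple of $F+\varepsilon A_1$. Write $(C,A)=(C_1,A_1)$ if $e=e_1$, and $(C,A)=(C_s,A_2)$ otherwise. We verify \eqref{eq:test} for all $d\geq1$ in three cases.

\emph{Case 1: $w<\eta b$.} By \eqref{eq:constants} we have $f\geq b/4$. So $cw\leq f/8$ and $D\cdot A\leq\frac98fF\cdot A$. Using $V\geq wf$, $b\geq2f$ and $dw\geq2$, we get
\[
\frac{de+1}{dV+b/2}\leq\frac{dw/2+1}{f(dw+1)}\leq\frac{2}{3f}<\frac{C\cdot A}{D\cdot A}.
\]

\emph{Case 2: $w\geq\eta b$ and $g<\delta bf$.} Then
\[
\frac{de+1}{dV+b/2}\leq\frac{2e}{wf}\leq\frac{2cg}{w^2f}<\frac{2c\delta}{\eta^2b}=\frac1{cb}\leq\frac{C\cdot A}{D\cdot A}.
\]

\emph{Case 3: $g\geq\delta bf$.} By \eqref{eq:excess} and $b/2-1\geq b/4\geq w/(4c)$,
\[
dg-w+\frac b2\geq(dg-w+1)+\frac{w}{4c}\geq\frac{dg}{4c}>2\varepsilon cbdf\geq\varepsilon(df+1)D\cdot A_1 .
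\]
Adding $(df+1)w$ gives $dV+b/2>(df+1)\,D\cdot(F+\varepsilon A_1)$. The class $F+\varepsilon A_1$ has degree at least $1$ on the section given by the shorter horizontal edge. So \eqref{eq:test} holds for this section and $A_3$.
\end{proof}

It remains to construct the examples. Let $\Delta=\{x\in\bR^n_{\geq0}:\sum x_i\leq1\}$, with barycentric coordinates $\lambda_0,\dots,\lambda_n$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} \textup{(a)} and \textup{(c)}]
(a) If a diagonal bisects the area of a quadrilateral, then $w_if_i\geq V$ for all $i$. Moreover \eqref{eq:width} is strict, because each vertex misses two edges. So (i) holds, and Lemma~\ref{lem:surface} applies; its proof works equally for real ample classes $A$.

Now let $n\geq2$. For each $j$ choose rational affine functions $g_{j,1},\dots,g_{j,n-1}$ such that each is the largest on more than $1/n$ of the volume of the facet $\lambda_j=0$ of $\Delta$. For instance, these regions can be parallel slabs of nearly equal volume. For small rational $\varepsilon>0$ let
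\[
P=\{\lambda_j\geq\varepsilon g_{j,l}\text{ for all }j,l\},
\]
with the constant terms perturbed by at most $\varepsilon^2$ so that $P$ is simple and rational. As $\varepsilon\to0$, the facets of $P$ converge to the chosen regions. So there are $n^2-1$ facets, and the Picard number is $n(n-1)-1$. Since $w_if_i/n$ is the volume of the largest pyramid in $P$ over $\Gamma_i$, each $w_if_i/V$ has a limit greater than $1$. By \eqref{eq:width}, condition (i) holds with $\theta$ independent of $\alpha$ and of small $\varepsilon$. By \eqref{eq:exp}, condition (ii) holds for $\tau\leq\tau_0$, where $\tau_0>0$ depends only on $\theta$.

Let $Q$ be any $n$-dimensional polytope defined by inequalities with the same linear parts as those of $P$. After a homothety, $Q$ lies in $\Delta$ and touches all its facets. A defining inequality $\lambda_j-\varepsilon g_{j,l}\geq c$ of $Q$ then has $c\leq O(\varepsilon)$. So $Q$ contains a translate of $(1-O(\varepsilon))\Delta$, uniformly in $Q$. Applying this to $P$ and $P(t)$, and using \eqref{eq:inradius}, we obtain $v\leq(1+O(\varepsilon))(1-\tau)^n$. For small $\varepsilon$ this gives (ii) for $\tau\geq\tau_0$.

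(c) Fix $N=\rho-1$ and a small rational $\delta>0$. Let $P_0=\Delta$ and let $T_0$ be a facet. Given a simple polytope $P_{r-1}$ with a facet $T_{r-1}$ that is a simplex, choose a vertex $p$ of $T_{r-1}$ and an edge of $T_{r-1}$ at $p$. Cut off $p$ by the hyperplane that removes the fraction $1-\delta$ of this edge and the fraction $\delta$ of each other edge at $p$. This gives a simple polytope $P_r$ whose new facet $T_r$ is a simplex. Put $P=P_N$. Its toric variety $X$ has Picard number $\rho$.

A facet through $p$ contains $n-1\geq2$ edges at $p$. So at each step every facet loses at most the fraction $\delta$ of its volume, as does the polytope itself. Thus, as $\delta\to0$, we have $V\to1/n!$, and each facet keeps the fraction $1-o(1)$ of the volume it had when it was created.

Let $A$ be ample on $X$, with polytope $Q$. Undoing a truncation contracts a divisor to a point, and ample classes push forward to ample classes under such a contraction. So after a homothety, $Q$ arises from $\Delta$ by the same sequence of truncations with parallel hyperplanes. The simplex removed at step $r$ is homothetic to the one removed for $P$, with some ratio $s_r$. Put $s_0=1$. The chosen edge of $T_{r-1}$ must survive step $r$, so $(1-\delta)s_r<s_{r-1}$. Hence $s_r\leq1+o(1)$. Here and below, the estimates are uniform in $A$.

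Let $a_i$ be $(n-1)!$ times the facet volumes of $Q$. We get $a_i\leq(1+o(1))(n-1)!f_i$ for all facets, and $a_i=1+o(1)$ for the set $I$ of facets coming from $\Delta$. Evaluate $\sum a_i\ell_i$ at a point of $P$. From $\sum_{i\in I}\ell_i=1$ and $\sum f_i\ell_i=nV$ we find $D\cdot\alpha=1+o(1)$. So $a_i/(D\cdot\alpha)\leq(1+o(1))f_i/(nV)$, and (i) holds with $\theta=1/2$. By \eqref{eq:exp}, condition (ii) holds for $\tau\leq1/2$. For $x\in P(t)$ we have
\[
(1-\tau)D\cdot\alpha=\sum_ia_i(\ell_i(x)-t_i)\geq(1-o(1))\Bigl(1-\sum_{i\in I}t_i\Bigr),
\]
and $P(t)$ lies in a translate of $(1-\sum_{i\in I}t_i)\Delta$. Hence $v\leq(1+o(1))(1-\tau)^n$, which gives (ii) for $\tau\geq1/2$.
\end{proof}

Both smooth examples have the following form. Let $1\leq q\leq n/2$. Let $U\subset\bR^q_{\geq0}$ be a smooth rational polyhedron with recession cone $\bR^q_{\geq0}$, whose vertices have coordinate sum less than $1$. Put
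\[
P_U=\{x\in\Delta:(x_1,\dots,x_q)\in U\}.
\]
The hyperplane $\sum x_i=1$ meets only unbounded edges of $U\times\bR^{n-q}_{\geq0}$, and these point in coordinate directions. So $P_U$ is smooth.

\begin{lemma}\label{lem:smooth}
Fix $c>0$ and let $n$ be sufficiently large in terms of $c$. If $P=P_U$ has $V\geq c/n!$ and \textup{(i)} holds with $\theta=1/3$, then \textup{(ii)} holds.
\end{lemma}

\begin{proof}
For $\tau\leq7/8$ use \eqref{eq:exp}. Let $7/8<\tau<1$ and $P(t)\neq\emptyset$. Let $y$ minimise $\sum x_i$ on $P(t)$, and write the inequality of $P(t)$ that bounds this sum as $\sum(x_i-y_i)\leq r$. All other inequalities have nonnegative coefficients. So $P(t)\supset y+r\Delta\supset y+rP$, and $r\leq1-\tau<1/8$ by \eqref{eq:inradius}.

The point $y$ minimises each of the $n-q+1$ functions $x_1+\dots+x_q,\ x_{q+1},\dots,x_n$ separately. On $P(t)$ their total excess over these minima is at most $r$. Taking $x_1,\dots,x_{q-1}$ as the remaining coordinates, we get
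\[
v\leq\frac{n!}{c}\cdot\frac{r^{n-q+1}}{(q-1)!\,(n-q+1)!}\leq c^{-1}2^n8^{-n/2}(1-\tau)<1-\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} \textup{(b)} and \textup{(d)}]
(b) Put $p=\lfloor n/40\rfloor$ and $q=2p$. For generic rational $b_{ij}\in(8/n^2,9/n^2)$, let
\[
U=\{x\in\bR^q_{\geq0}:x_i+x_j\geq b_{ij}\text{ for }i\leq p<j\}.
\]
This polyhedron is simple by genericity. It is smooth because the incidence matrix of a bipartite graph is totally unimodular. Its vertices have all coordinates below $9/n^2$. Put $\beta=9q/n^2$, so that $(1-\beta)^n\geq1-n\beta\geq1/2$.

The polytope $P=P_U$ contains $\{x\in\Delta:x_1,\dots,x_q\geq9/n^2\}$, which is a translate of $(1-\beta)\Delta$. So $V\geq1/(2\,n!)$, and all $w_i$ are at least $1-\beta$. On any facet, consider the points where those of $x_1,\dots,x_q$ that do not occur in its equation are at least $9/n^2$; on the facet $\sum x_i=1$, impose this on all of them. We find that the facets coming from $\Delta$ have volume at least $1/(2(n-1)!)$. The facet $x_i+x_j=b_{ij}$ has volume at least $b_{ij}/(2(n-2)!)$. In particular the Picard number is $p^2+1$.

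Since $V\leq1/n!$, all facets satisfy $w_if_i/V\geq4(1-\beta)(1-1/n)\geq3$ for large $n$. By \eqref{eq:width}, condition (i) holds with $\theta=1/3$ for every $\alpha$. Now apply Lemma~\ref{lem:smooth} and Proposition~\ref{prop:stable}.

(d) Put $q=3$ and $N=\rho-2$. Given $b=(b_0,\dots,b_N)$, set $b_r=0$ for $r>N$ and define
\[
(y_{-3},y_{-2},y_{-1})=(x_1,x_2,x_3),\qquad y_r=y_{r-1}+y_{r-2}+y_{r-3}-b_r\quad(0\leq r\leq N).
\]
Let $U(b)=\{y_r\geq0\text{ for }-3\leq r\leq N\}$. Step $r$ cuts off the vertex $y_{r-1}=y_{r-2}=y_{r-3}=0$, which is a blow-up of a fixed point. It creates a triangle of lattice side $b_r$. One edge of this triangle is shortened at steps $r+1$ and $r+2$, one only at step $r+1$, and one never. So $U(b)$ has the smooth fan of this sequence of blow-ups exactly when
\begin{equation}\label{eq:fib}
b_r>b_{r+1}+b_{r+2}\qquad(0\leq r\leq N).
\end{equation}
The facet $y_r=0$ then has area $\frac12(b_r^2-b_{r+1}^2-b_{r+2}^2-b_{r+3}^2)$. Write $s=x_1+x_2+x_3$. The coordinate axes are cut back by at most $b_0+b_1\leq2b_0$. So $U(b)$ contains $\bR^3_{\geq0}\cap\{s\geq2b_0\}$, and its bounded facets lie in $\{b_0\leq s\leq2b_0\}$.

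Let $\Phi_1=\Phi_2=1,\Phi_3=2,\dots$ be the Fibonacci numbers and $\varphi$ the golden ratio. Below, $c$ and $C$ denote positive absolute constants, which may change from line to line. Take $b_r$ proportional to $\Phi_{N+3-r}-1$, with $b_0=1/n$. Then \eqref{eq:fib} holds, $b_{r+1}\leq\frac23b_r$, and $b_r\geq c\varphi^{-r}/n$ for $r\leq N$. In particular the facet $y_r=0$ has area at least $b_r^2/8$.

Let $P=P_{U(b)}$. Its toric variety $X$ is smooth of Picard number $\rho$. Since $P$ contains $\Delta\cap\{x_1\geq2/n\}$ and $\Delta\cap\{x_2\geq2/n\}$, we have $V\geq c/n!$ and $w_i\geq1/2$ for all $i$. For the same reason, $f_i/V\geq cn$ for the facets coming from $\Delta$. The volume $f^{(r)}$ of the facet $y_r=0$ of $P$ is the integral of $(1-s)^{n-3}/(n-3)!$ over the corresponding facet of $U(b)$. Hence
\begin{equation}\label{eq:lower}
f^{(r)}/V\geq cn^3b_r^2\geq cn\varphi^{-2r}\qquad(0\leq r\leq N).
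\end{equation}

Let $A$ be ample on $X$, let $\alpha=A^{n-1}$, and let $a^{(r)}$ be the entry of $\alpha$ for the facet $y_r=0$. By \eqref{eq:width}, all entries are at most $2D\cdot\alpha$. Up to homothety, the polytope of $A$ is $P_{U(b')}$ for some $b'$ satisfying \eqref{eq:fib}. These inequalities give
\[
b_0'^2-b_1'^2-b_2'^2-b_3'^2\geq2b_1'b_2'-b_3'^2\geq b_2'^2,\qquad b_2'\geq\Phi_{r-1}b_r'\quad(2\leq r\leq N).
\]
On $U(b')$, the function $s$ takes its minimum along the whole facet $y_0=0$. Comparing the integrals, we get $a^{(r)}/a^{(0)}\leq(b_r'/b_2')^2\leq\Phi_{r-1}^{-2}$ for $2\leq r\leq N$. Therefore
\[
a^{(r)}/(D\cdot\alpha)\leq C\varphi^{-2r}\qquad(0\leq r\leq N).
\]
Together with \eqref{eq:lower}, this shows that (i) holds with $\theta=C/n$, independently of $N$ and $A$. For $n\geq n_0$ we conclude by Lemma~\ref{lem:smooth} and Proposition~\ref{prop:stable}.
\end{proof}

\begin{thebibliography}{DHJS24}

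\bibitem[Bre08]{Brenner}
H.~Brenner, \emph{Looking out for stable syzygy bundles}, Adv. Math. \textbf{219} (2008), 401--427.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[Coa11]{Coanda}
I.~Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. \textbf{22} (2011), 515--534.

\bibitem[DHJS24]{DHJS}
L.~Devey, M.~Hering, K.~Jochemko and H.~S\"u\ss, \emph{On the instability of syzygy bundles on toric surfaces}, arXiv:2409.04666.

\bibitem[EL92]{EL}
L.~Ein and R.~Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex projective geometry, Cambridge University Press, 1992, 149--156.

\bibitem[ELM13]{ELM}
L.~Ein, R.~Lazarsfeld and Y.~Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. \textbf{20} (2013), 73--80.

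\bibitem[GKP16]{GKP}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. IMRN (2016), 536--570.

\bibitem[LX19]{LX}
B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019), 1243--1279.

\bibitem[Rek24]{Rekuski}
N.~Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, Math. Z. \textbf{307} (2024), Paper No.~2.

\bibitem[Sar26]{Sarkar}
S.~Sarkar, \emph{Stable and unstable syzygy bundles on certain Picard rank one varieties}, arXiv:2607.10585.

\bibitem[Sch14]{Schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
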